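\documentclass[pre,twocolumn,a4paper,nofootinbib,amssymb,amsmath]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\G}{\Gamma}
\newcommand{\cN}{{\cal N}}
\newcommand{\ttr}{t_{\rm tr}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Superexponential stable transients in diluted neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of diluted networks of inhibitory integrate-and-fire neurons
show ``stable chaos'': irregular transients that are linearly stable and
exponentially long. Here it is proved that such transients exist, and that
they can be much longer. For every coupling strength and every dilution
ratio we construct networks of $N$ identical neurons with a stable,
stationary and irregular transient of length at least $N^{\beta N}$, which
ends on a short periodic orbit. Apart from the constant $\beta>0$, this is
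the longest possible duration for an orbit whose distance from the
discontinuities is at least an inverse power of $N$. In a sparse variant, a
finite fraction of all initial conditions leads to an exponentially long
transient. The missing links are chosen by design, and the case of random
dilution remains open.
\end{abstract}

\maketitle

\section{Introduction}
\label{one}

Irregular motion in a large deterministic system does not require a positive
Lyapunov exponent. Lattices of discontinuous maps can behave erratically for
times that grow exponentially with their size, while all infinitesimal
perturbations decay \cite{CK,PLOK,PT}. Zillmer, Livi, Politi and Torcini
found this ``stable chaos'' in weakly diluted networks of inhibitory leaky
integrate-and-fire neurons \cite{ZLPT}. Above a coupling strength $G$ of
order one, their simulations showed transients that are linearly stable,
stationary and exponentially long. Similar behaviour has since been observed
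in networks with delays \cite{ZBH} and in sparse balanced networks
\cite{MW}. The analytical work concerns the stability of the trajectories
and their eventual convergence to periodic orbits
\cite{Jin,JMT,Cessac,CG}. The long duration, which is what turns a transient
into a dynamical phase, is supported by numerical and heuristic evidence. To
our knowledge it has not been proved for any choice of the missing links in
the model of Ref.~\cite{ZLPT}.

In this paper we give such a proof and show that the exponential law is not
the limit. We keep the equations of Ref.~\cite{ZLPT}: the neurons are
identical, there are no delays, and the only freedom is the presence or
absence of each link. For any $G>0$ and any $r>0$ we construct networks in
which each neuron lacks at most a fraction $r$ of its possible inputs, and
in which an open set of orbits has all three properties of stable chaos. The
maximum Lyapunov exponent is negative uniformly in $N$. The firing order on
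an extensive number of links has the statistics of a fair coin. The
transient lasts at least $N^{\beta N}$, and a matching upper bound shows that
$\exp[\Theta(N\ln N)]$ is the maximal scale for comparably robust orbits
(Theorem~\ref{th1}). For networks of bounded in-degree we also treat random
initial conditions, and prove that the average transient grows at least
exponentially (Theorem~\ref{th2}). Both results concern suitably chosen
networks. They do not settle the behaviour of a randomly diluted one.

The strategy is to build a clock and let it drive a counter. It was used by
\v{S}\'{\i}ma and Orponen to obtain exponential transients in smooth Hopfield
networks \cite{SO}, and long transients have also been constructed in
discrete neuronal models \cite{JA}. Maass showed that spiking neurons can
simulate Boolean circuits \cite{Maass}, and Memmesheimer and Timme showed
how to realize a prescribed periodic spike pattern \cite{MT}. These authors
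adjust the synaptic parameters. Here all synapses are inhibitory and equal,
each has strength of order $1/N$, and every neuron fires at the same rate.
Information must therefore be carried by the firing order. We borrow
dual-rail logic and the periodic refreshing of a leaky memory from digital
electronics. The factor $\ln N$ in the exponent arises because one neuron
can store about $\ln N$ bits in its firing time.

In Sec.~\ref{two} we recall the model and define the transient length. In
Sec.~\ref{three} we study a clustered periodic state and the neurons attached
to it. The long transients are obtained in Sec.~\ref{four}, and random
initial conditions are treated in Sec.~\ref{five}. The last section lists
some open questions.

\section{The model}
\label{two}

In the units of Ref.~\cite{ZLPT}, the potential of neuron $i$ obeys
$\dot v_i=c-v_i$ between events. At $v_i=1$ the neuron emits a spike and is
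reset to $0$. A pulse arriving along one of its $\ell_i$ incoming links
multiplies $v_i+w$ by $q_i=e^{-G/\ell_i}$. We call $G/\ell_i$ the weight of
the link. The parameters $c>1$, $w>0$ and $G>0$ are arbitrary
(Ref.~\cite{ZLPT} has $c=2$, $w=4/7$). Neurons that reach the threshold
together all fire before any pulse is delivered.

Let
\[
 a=\frac{c+w}{c-1},\qquad \tilde c=\frac{c}{c-1},\qquad
 \G_i=\frac{c-v_i}{c-1}\in[1,a].
\]
The variable $Y_i=e^t\G_i$ is constant between events, and $\ln Y_i$ is the
time at which the neuron would fire if left alone. We call it the
{\it scheduled time}. A spike and a pulse at time $t$ act, respectively, as
\be\label{eq:events}
 Y_i\to\tilde c\,Y_i ,\qquad Y_i\to q_iY_i+(1-q_i)\,a\,e^t .
\ee
A neuron that fires at time $s$ and then receives pulses at
$s_1\le\dots\le s_k$ thus has the scheduled time $s'$ given by
\be\label{eq:next}
 e^{s'}=\tilde c\,q^ke^{s}+a(1-q)\sum_{j=1}^kq^{k-j}e^{s_j}.
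\ee
As a function of $s$ and of the (unsorted) arrival times, $s'$ is continuous
and increasing, and it commutes with a common time shift. Discontinuities
arise only when a pulse crosses a spike of the receiving neuron.

The {\it firing order} on a link is the word that records in which order its
two ends fire. The transient length $\ttr$ is the earliest time after which
this word is periodic on every link. An orbit has {\it margin} $\Delta$ if
every pulse arrives at least $\Delta$ after the last spike of the receiver,
and at least $\Delta$ before its current scheduled time.

We shall repeatedly use the following fact, which is of the kind established
in Ref.~\cite{JMT}.

\smallskip
(P) {\it If an orbit has margin $\Delta$ and the initial scheduled times are
changed by at most $\delta<\Delta/2$, all firing orders are preserved and no
spike moves by more than $\delta$.}
\smallskip

Indeed, define perturbed spike times recursively by Eq.~(\ref{eq:next}),
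assigning to each interspike interval the same pulses as before (in the
first interval, $Y_i(0)$ replaces $\tilde ce^s$). By monotonicity these times
move by at most $\delta$. So do the sorted arrival times in each interval,
and the scheduled times just before each arrival. Since $2\delta<\Delta$,
every pulse still arrives after the spike that opens its interval and before
the threshold is reached. The times so defined are therefore those of the
true orbit.

\section{The clustered state}
\label{three}

Most of the neurons will form an autonomous subnetwork, the {\it carrier}.
It consists of $M$ clusters of $m$ neurons, with all links between different
clusters and none within a cluster. The in-degree is $\ell=(M-1)m$, and we
write $g=G/\ell$, $q=e^{-g}$. The number $M\ge5$ is large but fixed, and
constants may depend on it.

\subsection{Stationary solution}

We look for a splay state of synchronous clusters, in which cluster $b$
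fires at the times $t_b(n)=(n+b/M)T$. Let $\G^{(k)}$ be the value of $\G$
just before the $k$th burst that follows a neuron's own spike. With
$z=e^{T/M}$ and $\bar q=e^{-G/(M-1)}$,
\[
 \G^{(1)}=\tilde c/z,\qquad
 \G^{(k+1)}=[\bar q\,\G^{(k)}+(1-\bar q)a]/z ,
\]
and we need $\G^{(M)}=1$. The sequence is monotonic in $k$. For $z=1$ we have
$\G^{(M)}>1$. For $z=\tilde c$ we have $\G^{(1)}=1$ and $\G^{(M)}<1$,
provided $M$ is so large that $\bar q+(1-\bar q)a<\tilde c$. Hence there is a
solution with $1<z<\tilde c$. It satisfies $\G^{(k)}>1$ for $k<M$, so the
orbit exists and has a margin independent of $m$.

Pulses can only delay a spike, so $T>\ln\tilde c$ and
\be
 \kappa:=\tilde c\,e^{-G-T}<1 .
\ee
We shall also need the constants
\be\label{eq:alpha}
 \gamma=\frac{\kappa a}{c(1-\kappa)},\qquad
 \alpha=\frac{a-1}{\gamma}=\frac{c(1+w)}{c+w}\,\frac{1-\kappa}{\kappa}.
\ee
Notice that $\alpha>(1-\kappa)/\kappa$.

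\subsection{Reduced map}
\label{sec:red}

All other neurons listen to the carrier without acting back on it. A neuron
of {\it phase} $b$ is first given the {\it standard inputs}, those of cluster
$b$. If left so, it is called a spare and can fire exactly with that cluster.
For $b=1,2$ we may instead change the origin of some links, keeping the
in-degree equal to $\ell$. There are three kinds of rewired links.
\begin{itemize}
\item A {\it bias} link comes from a spare of phase 4 instead of cluster 3,
or from a spare of phase 3 instead of cluster 4.
\item A {\it local} link comes from another non-carrier neuron of phase $b$
instead of cluster 3.
\item A {\it remote} link comes from a non-carrier neuron of phase $3-b$
instead of cluster $3-b$.
\end{itemize}

Suppose that the carrier and the spares follow the stationary solution
exactly. For a neuron of phase $b$, let $Y(n)$ be the value of $Y$ at time
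$t_b(n)-T/2M$, and let $t(n)$ be its next spike. The offsets
\[
 X(n)=Y(n)\,e^{-t_b(n)}-1,\qquad S(n)=e^{t(n)-t_b(n)}-1
\]
vanish on the stationary solution. Let $\rho$ bound $|X|$ and $|S|$ for the
neuron and its inputs, and let $W$ be the total weight of its local and bias
links. If $\rho$ and $W$ are small, the neuron stays away from the threshold
during the other bursts. Between two samplings it then fires once and
receives one pulse along each link. By Eq.~(\ref{eq:events}),
\be\label{eq:period}
 Y(n+1)=\tilde ce^{-G}Y(n)+a(1-q)\sum_{k=1}^{\ell}q^{\ell-k}\chi_ke^{s_k}.
\ee
Here $\chi_k=\tilde c$ for the $\nu(n)$ pulses that precede the spike, which
are necessarily local, and $\chi_k=1$ for the others.

We evaluate the last term by starting from the standard arrival times, with
all $\chi_k=1$, and displacing the rewired pulses one at a time. Moving a
pulse from $s$ to $s'$ adds
\be\label{eq:move}
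 a(1-q)\int_s^{s'}e^{t-R(t)}\,dt ,
\ee
where $R(t)$ is the total weight of the other pulses arriving after $t$.

Remote links will come in bundles. Bundle $p$ has weight $W_p$ and
originates from a synchronous group with offset $S_p\ge0$. While a single
bundle is displaced, $R$ equals the weight of the later bursts plus that of
the pulses already moved. The resulting geometric sum adds exactly
$J(1-e^{-W_p})S_p$ to $X(n+1)$, with a constant $J>0$. The contributions of
several bundles of total weight $W_r$ add up to within $O(\rho W_r^2)$.

This first step changes $R(t)$ only on an interval of length $O(\rho)$.
Moving next a bias pulse to its new burst, or a local pulse to its arrival
time, therefore adds $g$ times a constant, with an error $O(g(\rho+W))$. The
two kinds of bias links give nonzero constants of opposite sign. Finally,
each factor $\chi_k=\tilde c$ adds $ga(\tilde c-1)e^{-G-T}=(1-\kappa)\gamma g$,
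and the corresponding pulse postpones the scheduled time by
$(a-1)g=\alpha\gamma g$, both with the same accuracy. Thus
\begin{subequations}\label{eq:red}
\begin{align}
 X(n+1)&=\kappa X(n)+(1-\kappa)\gamma g\,\nu(n)+g\,b_0\nonumber\\
       &\quad+J\sum_p(1-e^{-W_p})S_p+E ,\\
 S(n)&=X(n)+\alpha\gamma g\,\nu(n)+E' .
\end{align}
\end{subequations}
The errors $E,E'$ are $O((\rho+W)W)$, plus $O(\rho W_r^2)$ if there is more
than one remote bundle. Using bias links, the constant $b_0$ can be given any
value up to an error $O(1)$. The number of bias links required is at most
proportional to $|b_0|$ plus the number of local links.

A local pulse counts in $\nu$ if the offset $S$ of its sender is smaller than
the offset $X$ of the receiver, increased by the pulses already received.
The evolution is causal, so any assignment of the $\nu$'s that satisfies this
rule with strict inequalities is the actual one.

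\subsection{Linear stability}
\label{sec:stab}

Consider two orbits with the same firing orders and with small offsets, and
call $\xi$ the difference between corresponding spike times. By the mean
value theorem and Eq.~(\ref{eq:next}), the shift of a spike is a convex
combination of the shifts of the previous spike of the same neuron and of
the pulses received in between. An interspike interval lasts less than $2T$
and contains at most $2\ell$ pulses. Each pulse thus has a coefficient at
least $p/m$, with $p>0$ independent of $m$.

Just after a burst, let the interval $I$ contain the latest shifts of all
carrier neurons, and let $\bar\xi$ be the mean shift in that burst. The
shifts in the next $M-1$ bursts lie in $p\bar\xi+(1-p)I$. Those of the
following burst lie in $p^2\bar\xi+(1-p^2)I$. The spread therefore shrinks by
a factor $1-p^2$ in each period, and the shifts of the carrier converge
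exponentially to some $\xi_\infty$.

Every other neuron receives all pulses of cluster 5, which is never rewired.
Its shift thus has a coefficient at least $p$ on spikes of the carrier, and
the rest on spikes at most $2T$ earlier. Choose $\lambda>0$ smaller than the
rate of the carrier and such that $(1-p)e^{2\lambda T}<1$. Induction over the
spikes gives
\be\label{eq:stab}
 |\xi(t)-\xi_\infty|\le C e^{-\lambda t}\max|\xi(0)| ,
\ee
where the maximum refers to the first period. The constants $C$ and
$\lambda$ do not depend on $N$. For an orbit with a positive margin, (P) and
Eq.~(\ref{eq:stab}) imply that the maximum Lyapunov exponent satisfies
$\Lambda\le-\lambda$. As usual, the zero exponent of time translations is
excluded.

\section{Transient dynamics}
\label{four}

We first ask how long a transient can be. The bound of Ref.~\cite{Jin}
becomes infinite when a link is missing \cite{ZLPT}. A finite one follows by
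making the recurrence argument of Ref.~\cite{JMT} quantitative. Take an orbit
of any network with margin $\Delta\le1$, and sample the vector
$(\ln\G_i)\in[0,\ln a]^N$ at integer times. Two of the first
$\lceil3\ln a/\Delta\rceil^N+1$ samples differ by at most $\Delta/3$ in every
component. By (P), the two subsequent evolutions have the same firing orders,
which are therefore periodic. Hence
\be\label{eq:upper}
 \ttr\le\lceil3\ln a/\Delta\rceil^N .
\ee
If $\Delta$ is at least an inverse power of $N$, this is $\exp[O(N\ln N)]$.

We now show that this scale is attained. The construction depends on a large
integer $Q$. We set
\be\label{eq:par}
 m\ge Q^{10},\qquad \epsilon=Q^{-4},\qquad L=3K,
\ee
where $K$ is the least integer with $\kappa^{3K}\le c_0/Q$. The small
constant $c_0$ is fixed in Sec.~\ref{sec:count}. Thus $L=O(\ln Q)$, and
$o(1)$ refers to $Q\to\infty$.

\subsection{A slow oscillation}

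Take three synchronous groups $A_0,A_1,A_2$ of phase 1 and three groups
$B_0,B_1,B_2$ of phase 2, with indices modulo 3. Each neuron of $A_i$ receives
a bundle of local links of weight $\epsilon/\gamma$ from $A_{i-1}$ and a
remote bundle from $B_i$. Each neuron of $B_i$ receives a remote bundle from
$A_{i+1}$. The remote weights $W_p$ are fixed by
$J(1-e^{-W_p})=(1-\kappa)\mu$, with $\mu$ small, and bias links cancel $b_0$.

Write $X=\epsilon x_i$ and $S=\epsilon\tau_i$ in $A_i$, and
$X=S=\epsilon\bar x_i$ in $B_i$. Up to errors $O(Q^{-4})$, which include the
rounding of the numbers of links, Eq.~(\ref{eq:red}) becomes
\begin{align}
 x_i(n+1)&=\kappa x_i(n)+(1-\kappa)[\sigma_i(n)+\mu\bar x_i(n)],\nonumber\\
 \bar x_i(n+1)&=\kappa\bar x_i(n)+(1-\kappa)\mu\,\tau_{i+1}(n+1),
 \label{eq:ring}\\
 \tau_i(n)&=x_i(n)+\alpha\sigma_i(n).\nonumber
\end{align}
Here $\sigma_i=1$ if $\tau_{i-1}<x_i$, and $\sigma_i=0$ otherwise.

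Let $k\ge0$ be the least integer with $\kappa^k\le\alpha$, and fix $\mu$ by
\[
 \mu_0:=(1+\alpha)\mu^2=\kappa^{K-k-1/2}.
\]
We claim that there is a solution of period $L$ with
$\sigma_i(n)=\sigma(n+iK)$, where $\sigma=1$ for $0\le n<K+k$ and $\sigma=0$
for $K+k\le n<3K$.

With these $\sigma_i$, Eq.~(\ref{eq:ring}) is linear and contracting. Its
periodic solution is $x_i(n)=x(n+iK)$, with $x=x^0+\mu^2\psi$ and
\begin{gather*}
 x^0(n)=\begin{cases}
  1-\kappa^n+\kappa^nx^0(0), & 0\le n\le K+k,\\
  x^0(K+k)\,\kappa^{n-K-k}, & K+k\le n\le3K,
 \end{cases}\\
 \psi(n)=(1-\kappa)^2\sum_{j\ge0}(j+1)\kappa^j\,\tau(n+K-1-j).
\end{gather*}
Here $\tau=x+\alpha\sigma$, $x^0(0)=O(\kappa^{2K})$ and $x^0(K+k)=1-o(1)$. The
function $\psi$ is a weighted average of $\tau$, so that
$0\le\mu^2\psi\le\mu_0[1+o(1)]$. Moreover, $\mu^2\psi=\mu_0[1+o(1)]$ at $n=0$
and $n=k$, while $\mu^2\psi=o(\mu_0)$ at $n=K+k$ and $n=2K$.

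We must check that $\tau(n-K)<x(n)$ exactly when $\sigma(n)=1$.
\begin{enumerate}
\item For $n=0$ we have $\tau(2K)=\kappa^{1/2}\mu_0[1+o(1)]$, whereas
$x(0)=\mu_0[1+o(1)]$.
\item For $1\le n<K$ we have $\tau(n-K)=o(1)$ and $x(n)\ge1-\kappa$.
\item For $K\le n<K+k$ we have
$x(n)-\tau(n-K)=\kappa^{n-K}-\alpha+o(1)>0$, by the definition of $k$.
\item For $n=K+k$ we have $\tau(k)\ge1+\mu_0[1+o(1)]$ and
$x(n)\le1+o(\mu_0)$.
\item For $K+k<n<2K+k$ we have $\tau(n-K)\ge1$ and $x(n)\le\kappa+o(1)$.
\item For $2K+k\le n<3K$ we have
$\tau(n-K)\ge x^0(n-K)\ge\kappa^{-1/2}\mu_0[1+o(1)]$, whereas
$x(n)\le\kappa^Kx^0(n-K)+\mu_0[1+o(1)]$.
\end{enumerate}
All the required inequalities hold with a gap of order at least
$\mu_0\sim Q^{-1/3}$. The offsets are positive, as assumed in
Sec.~\ref{sec:red}, and of order at least $\mu\kappa^{2K}\sim Q^{-5/6}$. Since
Eq.~(\ref{eq:ring}) is contracting, the neglected terms produce deviations
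$O(Q^{-4})$ at all times. The true orbit thus follows the prescribed
$\sigma_i$ for ever.

\subsection{Periodic forcing}

We next convert this oscillation into an arbitrary periodic signal. For
$j=1,2$, add a group $D_j$ of phase 1 with a local bundle from $A_0$. Choose
its weight and bias so that, in units of $\epsilon$,
\begin{gather*}
 x(n+1)=\kappa x(n)+(1-\kappa)[\theta_j+h_j\,\sigma^{(j)}(n)],\\
 \theta_j=\kappa^{k+j-1/2},\qquad h_j=(\kappa^{-1/4}-1)\,\theta_j ,
\end{gather*}
where $\sigma^{(j)}=1$ when the bundle precedes the spike. This $x$ stays
between $\kappa^{k+j-1/2}$ and $\kappa^{k+j-3/4}$. The offset $\tau$ of $A_0$
is at least $\alpha\ge\kappa^k$ when $\sigma=1$, and equals
$\kappa^{n-K-k}+o(1)$ otherwise. Hence $\sigma^{(j)}(n)=1$ precisely for
$K+2k+j\le n<3K$. The difference $\sigma^{(1)}-\sigma^{(2)}$ is a unit
impulse, repeated every $L$ periods.

The firing offset of $D_j$ is
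$\tau^{(j)}=\theta_j+h_j{\cal F}\sigma^{(j)}$, where the linear filter
${\cal F}$ has the transfer function $\alpha+(1-\kappa)/(z-\kappa)$. By
Eq.~(\ref{eq:alpha}), its only zero lies in $(0,\kappa)$. The inverse filter
thus has a summable kernel.

Now take $L$ copies of the whole arrangement, started with the $L$ possible
time shifts. Any $L$-periodic sequence $u=O(Q)$ is then, up to a constant, a
linear combination of the $2L$ waveforms $\tau^{(j)}(n+s)$, with coefficients
$O(Q)$. The sum of all these waveforms is a positive constant. Adding a
multiple $O(Q)$ of that sum makes all coefficients positive.

Consider a neuron of phase 2 with $O(Q)$ local links, and measure its offsets
in units of $\gamma g$, i.e.\ $X=\gamma gx$ and $S=\gamma g\tau$. A remote
link from a group $D_j$ adds $(J\epsilon/\gamma)\tau^{(j)}$ to $x$. The above
combination is therefore realized by $O(Q/\epsilon)$ links from each of the
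$2L$ groups. The unwanted constant is $O(QL)$. Bias links remove it up to a
remainder $O(1)$, which is absorbed in the multiple just mentioned.

For this neuron $\rho=O(Q^{-4})$, $W=O(gQ^2)$ and $W_r=O(gQ^6)$. In units of
$\gamma g$, the errors $E,E'$, the errors in the waveforms and the rounding
errors are then all $O(Q^{-2})$. We conclude that
\begin{subequations}\label{eq:logic}
\begin{align}
 x(n+1)&=\kappa x(n)+(1-\kappa)[\nu(n)+u(n)]+O(Q^{-2}),\\
 \tau(n)&=x(n)+\alpha\nu(n)+O(Q^{-2}),
\end{align}
\end{subequations}
where the $L$-periodic forcing $u=O(Q)$ can be chosen freely for each such
neuron.

\subsection{Counters}
\label{sec:count}

By a {\it counter network} we mean a set of integer variables
$j\in\{0,\dots,Q'\}$, where the cap $Q'$ of each variable is either $1$ or
$Q$. All variables are updated simultaneously as $j\to j+d-1$, truncated to
the allowed range. The number $d\in\{0,1,2\}$ is a function of a bounded
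number of flags of the form ``$j\ge1$'' or ``$j\ge Q'$''. With caps equal to
1, this includes every Boolean network of bounded in-degree. We show that
neurons obeying Eq.~(\ref{eq:logic}) perform one update per {\it cycle} of
$L$ periods, using a bounded number of neurons per variable.

Each variable is stored in two {\it cells}, which hold $j$ and $Q'-j$. The
negation of a flag is then a flag of the other cell. The two conditions
$d\ge1$ and $d\ge2$ of any cell can thus be computed from flags by a bounded
number of AND and OR operations. Two successive layers of NOR gates, each
with at most two inputs, perform an AND, an OR or a copy.

We therefore use $D$ layers of {\it gates}, with $D$ odd and bounded. Layer 1
reads the flags. Layers $2,\dots,D$ consist of NOR gates, and the last two of
them perform a copy. Each cell listens to two gates of layer $D$, of which
exactly $d$ are true. We take $D\ge3$ large enough that
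\[
 \omega:=\lfloor\kappa^{-D-1}\rfloor\ge5,\quad\text{so that}\quad
 \phi:=\kappa^{-D-1}/\omega\in[1,6/5).
\]
Cells and gates are single neurons, connected by local links. There are also
two shared classes of {\it markers}, which have no local inputs. The
{\it ladder} consists of $Q$ groups of $\omega$ markers, and each cell listens
to the first $Q'$ groups. The {\it amplifier} consists of $H=O(Q)$ markers,
which project to layer $D$.

We number the periods of a cycle as steps $0,\dots,L-1$. At step 0 the cells
and the ladder are {\it active}. At step $s=1,\dots,D$ the layers $s-1$ and
$s$ are active, where layer 0 means the cells. The amplifier is active at step
$D$. At step $D+1$ the cells and layer $D$ are active.

Each neuron is assigned an $L$-periodic position $z(n)$. The active positions
are $O(Q)$ and are given below. When they are not active, the $D+3$ classes
(cells, layers, ladder and amplifier) are parked at $B,2B,\dots,(D+3)B$. For
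a sufficiently large $B=O(Q)$, this fixes the order on every link with an
inactive end, and no active neuron is preceded by an inactive one. Let
$\nu^0(n)$ be the number of preceding pulses fixed in this way, and choose
\[
 u(n)=\frac{z(n+1)-\kappa z(n)}{1-\kappa}-\nu^0(n).
\]
The displacement $y=x-z$ then obeys
\be\label{eq:y}
 y(n+1)=\kappa y(n)+(1-\kappa)[\nu(n)-\nu^0(n)]+O(Q^{-2}).
\ee
Whatever the orders may be, $|y|$ does not grow beyond the number of local
links plus one. This justifies the choice of $B$.

Only pulses exchanged between active neurons contribute to $y$. What remains
of them after a full cycle is $O(\kappa^LQ)=O(c_0)$. We take $c_0$ small
compared with the gaps of order one that appear below, and omit this
remainder where possible. Suppose that at step 0 a cell has been preceded by
$\nu=\omega j$ pulses. We then say that it holds the value $j$. A gate is
called true if $\nu=0$ at its own step. Cells and gates that are being read
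are placed at $z=0$, so that they fire at $\tau=y$.

{\it Step 1.} The cell fires at $(1-\kappa)\omega j$. A gate of layer 1
placed at $(1-\kappa)\omega(j'-\frac12)$ is therefore true if and only if
$j\ge j'$.

{\it Steps $2,\dots,D$.} A true gate of the previous layer fires at $0$, and
a false one at $1-\kappa$ or $2(1-\kappa)$. The reading gate is placed at
$\vartheta\in(0,1-\kappa)$, with $\vartheta+\alpha\ne2(1-\kappa)$. It is true
if and only if none of its inputs is true. Since $\alpha>1-\kappa$, no tie
occurs even after a first pulse has been received.

At step $D$ the amplifier is placed at $\vartheta+\alpha/2$. A gate of layer
$D$ has a single input gate. If that input is true, the gate is pushed beyond
the amplifier and $\nu=H+1$. Otherwise $\nu=0$.

{\it Step $D+1$.} The gates of layer $D$ fire at $0$ if true and at
$(1-\kappa)(H+1)$ if false. We place the cells at $z=1$ and choose $H$ so
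that $(1-\kappa)H>\omega Q+2\alpha+3$. Each cell is then preceded by exactly
$d$ pulses.

{\it Step 0 of the next cycle.} Let $\zeta=(1-\kappa)\kappa^{L-1}\omega$,
which is of order $1/Q$. Equation~(\ref{eq:y}) gives, for a cell,
\[
 y(L)=\zeta(j+\phi d)+\kappa^Ly(0)+O(Q^{-2}).
\]
Inductively $y(0)=O(\zeta Q)$, so the last two terms are smaller than
$\zeta/10$ for small $c_0$ and large $Q$. We place the cells at $-\zeta\phi$,
and group $j'$ of the ladder at $\zeta(j'-\frac12)+\alpha\omega(j'-1)$. Each
group received postpones the cell by $\alpha\omega$. The cell is thus
preceded by group $j'\le Q'$ if and only if $j+\phi(d-1)>j'-\frac12$, with a
gap of at least $\zeta/5$. Because $1\le\phi<6/5$, it now holds $j+d-1$,
truncated to its range.

This completes the simulation. We start the carrier and the spares on the
stationary solution, the oscillators on their periodic solutions, and the
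cells with the displacements that encode the initial values. The resulting
orbit reproduces the counter network for all times. Its margin is at least a
constant times $g/Q$.

\subsection{Duration and stationarity}
\label{sec:dur}

We choose a counter network made of two parts. The first is a chain of $\cN$
frequency dividers. Each has a counter of cap $Q$, a direction bit and an
output bit, and acts only in the cycles in which it receives a signal. If it
can, it then moves the counter by one unit in the current direction.
Otherwise it reverses the direction, and if this happens at the top it sends
a signal to the next divider. The first divider receives a signal in every
cycle.

All counters start from zero, moving upwards. A divider then needs at least
$Q+1$ input signals for each output signal. The last divider thus emits its
first signal after a finite number of cycles, which is at least
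$(Q+1)^{\cN}$. That signal sets a stop bit, which freezes all variables for
ever.

The value of each variable appears in the firing order on a link from one of
its cells to layer 1. On the link that reads the stop bit, the word
eventually repeats with every cycle, and it differs from that final form
until the bit is set. Hence
\be\label{eq:lower}
 \ttr\ge[(Q+1)^{\cN}-1]\,LT .
\ee
After the stop, the orbit has the same firing orders as its translate by
$LT$. By Eq.~(\ref{eq:stab}) it converges exponentially to an orbit of period
$LT$.

The second part is a linear feedback shift register of $\cN$ bits, which
runs until the stop. Its state is a nonzero element of the field with
$2^{\cN}$ elements, and is multiplied by a primitive element in each cycle.
In the polynomial basis, each new bit depends on at most two old ones. Every
bit then follows a maximal-length sequence of period $P=2^{\cN}-1$. We use
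two standard facts \cite{Golomb,LN}. A nonzero linear combination of $\cN$
consecutive shifts of such a sequence is another shift of it. In $\pm1$
notation, its discrete Fourier coefficients have modulus $2^{\cN/2}$, except
for the zeroth, which has modulus 1.

Expanding the indicator of a time window in Fourier modes shows that a sum
over ${\cal T}$ consecutive terms is $O(\cN2^{\cN/2}+{\cal T}/P)$. The
indicator of a word of length $k'\le\cN$ is $2^{-k'}$ times a signed sum of
$2^{k'}$ products of shifts. One product is constant, and the others obey the
above bound. In {\it every} window of ${\cal T}$ cycles before the stop, each
such word therefore occurs with frequency
\be\label{eq:freq}
 2^{-k'}+O\big(\cN2^{\cN/2}/{\cal T}+2^{-\cN}\big).
\ee
Windows of $2^{2\cN/3}$ cycles are a vanishing fraction of the transient.
They all display the statistics of a fair coin, with an exponentially small
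error. In this sense the transient is stationary and irregular.

It remains to count the neurons. Given $r$, fix a large $M\ge4/r$, and put
$m=\lfloor N/(M+2)\rfloor$ and $Q=\lfloor m^{1/10}\rfloor$. The $6L$ groups
$A_i,B_i$ need $O((\mu+\epsilon)m)=O(Q^{-1/6}m)$ neurons each. The $2L$
groups $D_j$ need $O(Q^5)$ neurons each. The markers need $O(Q)$ neurons and
the spares $O(\epsilon m+Q^2)$. Together this is $o(m)$.

Cells and gates need $O(\cN)$ neurons, so they fit into $m$ neurons with
$\cN$ proportional to $N$. The remaining neurons are made spares of phase 3.
Every neuron has exactly $\ell$ inputs, and so lacks at most
$3m+M\le r(N-1)$ of them. The margin is of order at least $N^{-11/10}$, and
(P) extends all conclusions to a neighbourhood of the orbit. Altogether, we
have proved the following.

\begin{theorem}\label{th1}
Fix $c>1$, $w>0$, $G>0$ and $0<r<1$. There are $\beta,\lambda>0$ with the
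following property. For every sufficiently large $N$ there is a network in
which each neuron lacks at most a fraction $r$ of its possible inputs, and a
cube of initial potentials of side $N^{-2}$, such that every orbit starting
in the cube has margin at least $N^{-2}$ and
\begin{itemize}
\item[(i)] is linearly stable, with $\Lambda\le-\lambda$;
\item[(ii)] has $\ttr\ge N^{\beta N}$, and converges to a periodic orbit of
period $O(\ln N)$;
\item[(iii)] has $\cN\ge\beta N$ links on which the firing order, sampled
once per cycle, obeys Eq.~(\ref{eq:freq}) until the stop.
\end{itemize}
By Eq.~(\ref{eq:upper}), no orbit with such a margin, in any network, has a
transient longer than $N^{3N}$.
\end{theorem}

The same construction shows that the fate of an orbit is hard to predict. A
Turing machine with a linearly bounded tape is a Boolean network of bounded
in-degree, and its acceptance problem is PSPACE-complete \cite{GJ}. Let the
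machine freeze upon acceptance and flip a bit for ever otherwise. For
rational $c,w,G$, the network and a point of the cube are computable in
polynomial time. It is therefore PSPACE-hard to decide whether the orbit ends
on a periodic one with $L$ spikes per neuron.

\section{Random initial conditions}
\label{five}

The cube of Theorem~\ref{th1} is small. In Ref.~\cite{ZLPT} the initial
potentials are instead independent and uniform in $[-w,1]$. We now modify the
construction so that all but a bounded number of neurons may start anywhere.
To this end we give the cells, gates and markers different standard inputs,
which attract them to a single firing phase.

These inputs come from the clusters $1,\dots,M'$ only, where $M'$ is the
largest integer such that
\be\label{eq:arc}
 e^{-G/M'}+(1-e^{-G/M'})\,a>e^{T/M}.
\ee
By Eq.~(\ref{eq:events}), a neuron that has received one of these bursts
cannot fire before the next one. It can thus fire only in the gap between
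burst $M'$ and burst 1.

Let $M\to\infty$. A pulse of weight $g$ delays a spike by at most $g(a-1)$,
so $T$ is bounded and we may assume that it converges. In the limit, $T$ is
the time in which the flow $\dot\G=-\G+(G/T)(a-\G)$ leads from $\tilde c$ down
to 1. The bursts $1,\dots,M'$ occupy a time $G(a-1)$, and the gap has length
$T_g=T-G(a-1)$.

The flow is decreasing at $\G=1$, which gives $T_g>0$. Integrating
$d\ln\G/dt<-1+G(a-1)/T$ gives $T_g<\ln\tilde c$, so the gap contains at most
one spike. Solving the flow gives
\be\label{eq:convex}
 (\tilde c-1)e^{-Ga}=T_g\,\frac{e^{T_g}-e^{-Ga}}{T_g+Ga}<e^{T_g}-1 ,
\ee
where the inequality follows from the convexity of the exponential.

During the bursts, the limiting equation for our neuron is
$\dot\G=-\G+(a-\G)/(a-1)$. From the beginning of one gap to the beginning of
the next, $\G$ is therefore mapped to
\[
 F_k(\G)=1+e^{-Ga}\big(\tilde c^{\,k}e^{-T_g}\G-1\big).
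\]
Here $k$ is the number of spikes in the gap, equal to 1 for $\G<e^{T_g}$ and
to 0 for $\G>e^{T_g}$.

The branch $F_1$ is increasing, with slope $\kappa<1$. It satisfies
$F_1(1)>1$ and, by Eq.~(\ref{eq:convex}), $F_1(e^{T_g})<e^{T_g}$. Its fixed
point $\G_*$ thus lies in $(1,e^{T_g})$. Since $F_0\le F_1$, every orbit falls
below $e^{T_g}$ after a bounded number of periods. It then stays on the
branch $F_1$ and converges to $\G_*$.

All these inequalities are strict. They persist for a large finite $M$, which
we now fix with $M'\ge5$, and under small perturbations of the input. The
rewired links are such a perturbation, whatever the other cells and gates do.
Indeed, their total weight is $O(Q^{-4})$, and no neuron fires twice within
a time $\ln\tilde c$. After a bounded time, every cell and gate thus fires
once per period, within $O(Q^{-4})$ of the same phase.

The derivations of Secs.~\ref{sec:red} and \ref{sec:stab} apply to the new
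standard inputs. They use only the total weight $G$, the period $T$, the
presence of clusters $1,3,4,5$, and a periodic solution with a positive
margin. Equation~(\ref{eq:logic}) therefore holds with the same $\kappa$ and
$\alpha$, the unit now being $\gamma G/(M'm)$.

We fix a large $Q$ and $m=Q^{10}$, independently of $N$, and give all counters
the cap 1. By Eq.~(\ref{eq:y}), the initial displacements are forgotten after
a further bounded time. The parked classes are then correctly ordered. A cell
receives either all or none of its group of markers. Within two more cycles,
all cells and gates thus hold legal values, although these may be arbitrary
and the two cells of a variable need not be complementary.

To initialize them we add a shift register of fixed length. Its last bit
$\iota$ is 0 for longer than the times just described, and 1 afterwards. The
new value $f$ of every other cell is replaced by
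$(\iota\wedge f)\vee(\bar\iota\wedge f_0)$, where $f_0$ is the desired initial
value. When $\iota=0$, this gives $f_0$ regardless of the other inputs.

The carrier, the spares, the oscillators, the markers and this register form
an autonomous subnetwork whose size does not depend on $N$. With a probability
$p_0>0$, also independent of $N$, its scheduled times start within a small
fixed $\delta$ of the prescribed ones. By (P), its spikes then remain within
$\delta$ of theirs. This adds an error $O(\delta)$ to Eq.~(\ref{eq:period}),
which is negligible for small $\delta$.

Whatever the other initial potentials are, the counter network of
Sec.~\ref{sec:dur} is then initialized and run. Its size $\cN$ can be taken
proportional to $N$, with unused neurons made spares. Equation
(\ref{eq:lower}) now holds with $Q$ replaced by the cap 1.

\begin{theorem}\label{th2}
Fix $c>1$, $w>0$ and $G>0$. There are $\beta,\lambda,p_0>0$ and, for every
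sufficiently large $N$, a network with in-degrees bounded independently of
$N$, with the following property. Let the initial potentials be independent
and uniform in $[-w,1]$. With probability at least $p_0$, the orbit acquires
a positive margin after a bounded time, and then has properties (i) and (iii)
of Theorem~\ref{th1}. It has $\ttr\ge2^{\beta N}$ and converges to a periodic
orbit of bounded period. In particular,
$\langle\ttr\rangle\ge p_0\,2^{\beta N}$.
\end{theorem}

The bound on $\langle\ttr\rangle$ extends to weak dilution if, as in
Ref.~\cite{ZLPT}, only the total fraction $r$ of missing links is
constrained. It suffices to build the above network on $\lfloor rN\rfloor$
neurons, and to let the remaining ones listen to everybody and project only
to one another. We make no claim about the final state of these additional
neurons.

\section{Conclusions and open problems}
\label{six}

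We have shown that the equations of Ref.~\cite{ZLPT} support stable chaos at
every coupling strength and at arbitrarily weak dilution. The transients can
be superexponentially long, and $\exp[\Theta(N\ln N)]$ is the maximal scale
when the margin is polynomially small. The threshold in $G$ seen in the
simulations is thus a property of random dilution and random initial
conditions. No condition on $G$ and $r$ alone can exclude long transients.

Our networks are special in several respects. The carrier is regular and
receives no feedback. The irregular neurons are a finite but small fraction
of the total, and in Theorem~\ref{th1} their irregularity consists of changes
of order on time scales that vanish with $N$. We have not tried to optimize
$\beta$ or $p_0$, which are very small.

The main open problem is a lower bound for randomly diluted networks. There,
the disorder displaces a spike by about $N^{-1/2}$ per period, far more than
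the offsets on which our construction relies. An intermediate question is
whether a typical network has {\it some} open set of initial conditions with
an exponentially long transient. It would also be interesting to know whether
a single network can combine the two theorems, with few missing inputs at
every neuron and long transients from a finite fraction of the initial
conditions.

\end{document}
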